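\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{mathtools,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Case}[1]{\par\medskip\textbf{Case #1}.}

\title[Generic finiteness from degree 26]{Pluricanonical maps of threefolds of general type are generically finite from degree 26}
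\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $n$-canonical map of a minimal 3-fold of general type is generically finite for every $n\geq 26$. This lowers Zhang's bound 38; a known example shows that no bound below 22 is possible. If $P_2\geq 2$, we obtain the optimal range $n\geq 6$. The main new tool is a criterion involving a single plurigenus: for $n\geq 13$, the $n$-canonical map is generically finite as soon as $P_n\geq 7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a minimal variety of general type, and let $\Phi_n$ be the rational map given by $|nK_X|$. We ask from which degree on the image of $\Phi_n$ has the same dimension as $X$. For surfaces the answer is 3, and Gang Xiao showed that degree 2 fails only when $K^2=1$ and $p_g=0$ (see \cite{Xiao} and \cite[Section 1]{Zhang}).

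For 3-folds, the work of Jungkai A. Chen and Meng Chen shows that $\Phi_n$ is birational for $n\geq 57$ (\cite{CC1,CC2,CC3,Chen18}). Tianyue Zhang proved that $\Phi_n$ is generically finite for $n\geq 38$, for $n\geq 3m+2$ if $P_m(X)\geq 2$, and for $n=6$ if $P_2(X)\geq 2$ (\cite[Theorems 1.1--1.3]{Zhang}). He asked whether 38 is optimal (\cite[Question 9.6]{Zhang}). More recently, Pinxian Bie, Peien Du and Zhengjie Yu proved that $K_X^3\geq \frac1{420}$ and classified the case of equality (\cite{BDY1,BDY2}), and Yu proved that $\Phi_n$ is birational for $n\geq 14$ if $p_g(X)>0$ (\cite{Yu}).

We prove three theorems. The first answers Zhang's question in the negative.

\begin{theorem}\label{thm26}
Let $X$ be a minimal 3-fold of general type. Then $\Phi_n$ is generically finite for every $n\geq 26$. If $\chi(\OO_X)\neq 2$, this holds for every $n\geq 23$.
\end{theorem}

\begin{theorem}\label{thmPencil}
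Let $X$ be a minimal 3-fold of general type with $P_m(X)\geq 2$. Then $\Phi_n$ is generically finite for every $n\geq 3m+1$. If $m\leq 2$ or $\chi(\OO_X)\leq 1$, this holds for every $n\geq 2m+2$.
\end{theorem}

\begin{theorem}\label{thmSeven}
Let $X$ be a minimal 3-fold of general type. If $n\geq 13$ and $P_n(X)\geq 7$, then $\Phi_n$ is generically finite.
\end{theorem}

Two examples indicate how far these bounds could be lowered.

\begin{example}[{\cite{IF}, \cite[Example 1.4]{Zhang}}]
A general $X_{6,18}\subset\bP(2,2,3,3,4,9)$ has $P_2=2$, and none of $\Phi_1,\dots,\Phi_5$ is generically finite. So Theorem~\ref{thmPencil} is optimal for $m=2$.
\end{example}

\begin{example}\label{exVega}
The 3-fold Vega of \cite{BDY2} has $\chi(\OO)=2$, $K^3=\frac1{420}$ and basket
\[
\{7\times(1,2),\ (3,7),\ 2\times(2,5),\ 2\times(1,3),\ 3\times(1,4),\ (1,5)\}.
\]
Reid's formula gives $P_{21}=3$, so $\Phi_{21}$ is not generically finite. The optimal bound in Theorem~\ref{thm26} therefore lies between 22 and 26. We do not determine it.
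\end{example}

Theorems~\ref{thmPencil} and \ref{thmSeven} rest on a lower bound for adjoint systems on surfaces that needs no classification of surfaces with $K^2=1$. The closest earlier criterion to Theorem~\ref{thmSeven} is \cite[Proposition 7.10]{Zhang}, which also requires a pencil of lower degree and an upper bound for $K_X^3$.

For Theorem~\ref{thm26} we use holomorphic 2-forms as well, as did Meng Chen and Zhi Jiang \cite{CJ}. We borrow the polar square of a pluricanonical section from \cite[Proposition 3.5]{Yu}. From \cite{BDY1} we borrow the weighted bracket, and the degeneracy divisor of two 2-forms with its Bott connection. Our addition is to take the polar square of that divisor, which gives a pencil of degree at most 6. What remains is a class of 3-folds with $\chi(\OO_X)=2$, for which we deduce $P_n\geq 7$ for $n\geq 26$ from $K_X^3\geq\frac1{420}$. This is our only use of that volume bound, whose proof in \cite{BDY1} is computer-assisted.

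Section~\ref{secPre} collects the results we quote. Sections~\ref{secSurf}--\ref{secTwoThms} prove Theorems~\ref{thmPencil} and \ref{thmSeven}, and Sections~\ref{secForms}--\ref{secMain} prove Theorem~\ref{thm26}. The appendix contains a table of Riemann--Roch corrections.

\section{Preliminaries}\label{secPre}

We work over $\bC$ and follow the terminology of \cite{KM}. Throughout, $X$ is a minimal 3-fold of general type: it is projective, $\bQ$-factorial and terminal, and $K_X$ is nef and big. We put $R_n=H^0(X,nK_X)$, $P_n=\dim R_n$ and $\chi=\chi(\OO_X)$.

We write $D_1\geq_\bQ D_2$ when $D_1-D_2$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor. For linear systems, $\Lambda_1\succcurlyeq\Lambda_2$ means that $\Lambda_1$ contains $\Lambda_2$ plus a fixed effective divisor.

We denote by $\pi:W\to X$ a projective resolution with simple normal crossing exceptional locus, which we replace by a higher one when needed. Put
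\[
A=\pi^*K_X,\qquad K_W=A+E.
\]
Here $E$ is effective and supported on the whole exceptional locus. Every member of $|nK_W|$ contains $nE$. So if $|M|$ is the moving part of $|nK_W|$, then $nA\sim_\bQ M+Z$ with $Z\geq 0$.

\begin{theorem}\label{thmKnown}
The following statements hold.
\begin{enumerate}
\item If $q(X)>0$, then $\Phi_n$ is birational for $n\geq 5$ \textup{(\cite[Theorem 1.3]{CCCJ}; see \cite[Theorem 2.4]{Zhang})}.
\item If $p_g(X)=1$, then $\Phi_n$ is birational for $n\geq 18$ \textup{(\cite[Corollary 1.7]{CC3})}.
\item If $\chi=1$, then $P_{10}\geq 2$, and $P_{j+2}\geq P_j$ for $j\geq 2$ \textup{(\cite[Lemma 3.2, Corollary 3.13, Theorem 3.14]{CC2})}.
\item $P_{12}\geq 1$ \textup{(\cite[Theorem 1.1]{CC1})}.
\item If $P_j\leq 1$ for all $j\leq 12$, then every pair $(b,r)$ in the basket of $X$ has $b/r\geq 1/5$ \textup{(\cite[Theorem 5.1]{CC3}; see \cite[Table 10.1]{Zhang})}.
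\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.1, Propositions 5.4 and 5.5]{Zhang}}]\label{thmZhang}
Assume $P_m\geq 2$.
\begin{enumerate}
\item $P_j>0$ for all $j\geq 2m$.
\item If $\chi=1$ and $m\geq 2$, then $P_{m+1}>0$.
\item If $P_{m+2}>0$, then $\Phi_{2m+2}$ is generically finite.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{BDY1}}]\label{thmVol}
$K_X^3\geq\frac1{420}$.
\end{theorem}

We use Tankeev's principle in the following form.

\begin{proposition}[{\cite[Corollary 2.7]{Zhang}}]\label{propTankeev}
Let $S\subset W$ be a prime divisor. If $|nK_W||_S$ gives a generically finite map and $h^0(nK_W-S)>0$, then $\Phi_n$ is generically finite.
\end{proposition}

The basket $B$ of $X$ is a finite collection of coprime pairs $(b,r)$ with $0<2b\leq r$. For $n\geq 2$, Reid's formula \cite[Corollary 10.3]{Reid} reads
\begin{equation}\label{eqRR}
P_n=\frac{n(n-1)(2n-1)}{12}K_X^3-(2n-1)\chi+\sum_{(b,r)\in B}l_n(b,r),
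\end{equation}
where
\[
l_n(b,r)=\frac r2\sum_{j=1}^{n-1}\varphi(jb/r),\qquad \varphi(x)=\{x\}(1-\{x\}).
\]
With $\chi$ and $P_2$ fixed, \eqref{eqRR} assigns a formal volume and formal plurigenera to every basket.

A \emph{prime packing} of level $r_1+r_2$ replaces two pairs $(b_1,r_1)$, $(b_2,r_2)$ with $|b_1r_2-b_2r_1|=1$ by their sum. It lowers $K^3$ and $P_n$, respectively, by
\begin{equation}\label{eqDrop}
\frac1{r_1r_2(r_1+r_2)}\qquad\text{and}\qquad
w_n(r_1,r_2)=\sum_{\substack{u,v\geq 1\\ ur_1+vr_2<n}}\min\{u,v\}.
\end{equation}
Indeed, $K^3=2P_2+6\chi-\sum b+\sum b^2/r$. After this substitution, the only part of \eqref{eqRR} changed by a packing is $\sum_B\sum_{j<n}\sum_{i\geq1}\max\{jb-ir,0\}$. The term with $(i,j)=u(b_1,r_1)+v(b_2,r_2)$ drops by $\min\{u,v\}$ if $u,v\geq1$, and is unchanged otherwise.

The \emph{canonical sequence} $B^{(0)},B^{(5)},B^{(6)},\dots$ of \cite[Section 2]{CC1} starts with a basket of pairs $(1,r)$ and ends with $B$. The basket $B^{(s)}$ arises from its predecessor by prime packings of level $s$. In $B^{(0)}$, a pair with $\frac1{k+1}<\frac br<\frac1k$ is split into copies of $(1,k)$ and $(1,k+1)$. If $n^0_{1,r}$ is the multiplicity of $(1,r)$ in $B^{(0)}$, then by \cite[(3.9), (3.10)]{CC1},
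\begin{equation}\label{eqTail}
n^0_{1,5}+2\sum_{r\geq 6}n^0_{1,r}=P_4+P_5+P_6-3P_2-P_3-P_7.
\end{equation}

\section{Adjoint systems on surfaces}\label{secSurf}

Let $S$ be a smooth projective surface of general type, let $\sigma:S\to S_0$ be the contraction to its minimal model, and put $K_0=\sigma^*K_{S_0}$. If $P$ is a nef and big $\bQ$-divisor on $S$, then $H^i(K_S+\lceil P\rceil)=0$ for $i>0$, with no normal crossing assumption (\cite[Theorem 5.1]{Sakai}).

The first lemma is standard; compare \cite[Proposition 7.3]{Zhang}.

\begin{lemma}\label{lemCurve}
Let $C$ be a general fiber of a fibration from $S$ onto a curve, and let $D$ be a divisor such that $D-C$ is big. Then $|K_S+D|$ gives a non-constant map on $C$.
\end{lemma}

\begin{proof}
Let $D-C=P+N$ be the Zariski decomposition, and put $D_1=D-C-\lfloor N\rfloor=\lceil P\rceil$. Since $C^2=0$, the curve $C$ is not in $\Supp N$. So $D_1\cdot C\geq P\cdot C>0$. By vanishing, $H^0(K_S+D_1+C)$ maps onto $H^0(K_C+D_1|_C)$, which has dimension at least $g(C)\geq 2$. Adding $\lfloor N\rfloor$ gives the claim.
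\end{proof}

\begin{theorem}\label{thmSurf}
Let $D$ be a divisor on $S$ such that $D-K_0$ is big. Then $h^0(K_S+D)\geq 2$. Moreover $h^0(K_S+D)\geq 3$ in each of the following cases:
\begin{enumerate}
\item $D-K_0\geq_\bQ P'$ for a nef $\bQ$-divisor $P'$ with $K_0\cdot P'>1$;
\item $h^0(D)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D-K_0=P+N$ be the Zariski decomposition. Put $D_0=D-\lfloor N\rfloor=K_0+\lceil P\rceil$. Neither $K_S+\lceil P\rceil$ nor $K_S+D_0$ has higher cohomology, so Riemann--Roch gives
\begin{equation}\label{eqSurf}
h^0(K_S+D)\geq h^0(K_S+D_0)=h^0(K_S+\lceil P\rceil)+K_0^2+K_0\cdot\lceil P\rceil.
\end{equation}
As $K_0\cdot\lceil P\rceil\geq K_0\cdot P>0$, the right side is at least 2.

In case (1), write $D-K_0\sim_\bQ P'+N'$ with $N'\geq0$. The minimality of the negative part gives $N\leq N'$. Hence $K_0\cdot P\geq K_0\cdot P'>1$, and \eqref{eqSurf} proves the claim.

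In case (2), write $D_0\sim D'-Z$, where $D'$ and $Z$ are effective without common components and $Z\leq\lfloor N\rfloor$. Let $E_\sigma=K_S-K_0$ be the effective exceptional divisor. We claim that
\begin{equation}\label{eqDichotomy}
Z\leq E_\sigma\qquad\text{or}\qquad (K_S-Z)\cdot Z>0.
\end{equation}
Contract $(-1)$-curves in the support of $Z$ and of its successive images for as long as possible, and call the result $\tau:S\to S'$. Let $e_i$ be the total transforms of the contracted curves, so that $e_i\cdot e_j=-\delta_{ij}$. Then $K_S=\tau^*K_{S'}+\sum e_i$ and $Z=\tau^*Z'+\sum a_ie_i$ with $Z'=\tau_*Z$ and integers $a_i$. Hence
\[
(K_S-Z)\cdot Z=K_{S'}\cdot Z'-Z'^2+\sum a_i(a_i-1).
\]
The support of $Z'$ is negative definite and contains no $(-1)$-curve, so $K_{S'}\cdot Z'\geq 0$. The right side is therefore positive unless $Z'=0$ and every $a_i$ is 0 or 1. In that event $Z\leq\sum e_i\leq E_\sigma$. This proves \eqref{eqDichotomy}.

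If $Z\leq E_\sigma$, then $K_S+\lceil P\rceil\sim D'+E_\sigma-Z\geq 0$, and we conclude by \eqref{eqSurf}. Otherwise
\[
\chi(\OO_Z(K_S+D'))=\tfrac12(K_S-Z)\cdot Z+D'\cdot Z>0.
\]
Since $H^1(K_S+D_0)=0$, we get
\[
h^0(K_S+D)\geq h^0(K_S+D')=h^0(K_S+D_0)+h^0(\OO_Z(K_S+D'))\geq 3.\qedhere
\]
\end{proof}

\section{Restriction to a pencil}\label{secRestr}

In this section $q(X)=0$. So every pencil on $X$ gives, after resolution and Stein factorization, a fibration $W\to\bP^1$. Let $S$ be a general fiber of such a fibration, put $L=A|_S$, and define $K_0$ as in Section~\ref{secSurf}. When studying $\Phi_n$, we take $W$ so that the moving part of $|nK_W|$ is free.

For $G=0$, part (1) below is the canonical restriction inequality of \cite[Lemma 2.1]{CC3}. We follow its proof and keep track of $G$.

\begin{proposition}\label{propRestr}
Assume $\mu A\geq_\bQ S+G$, where $\mu>0$ is rational and $G$ is a semiample $\bQ$-divisor, possibly zero.
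\begin{enumerate}
\item We have $(\mu+1)L\geq_\bQ K_0+G|_S$.
\item Let $k\geq1$ and $n>k\mu+1$ be integers. On a sufficiently high model $W$, there is a divisor $D$ on $S$ with
\[
|nK_W-(k-1)S||_S\succcurlyeq|K_S+D|,\qquad D\geq_\bQ(n-1-k\mu)L+kG|_S.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\mu A\sim_\bQ S+G+Z$ with $Z\geq 0$. We may assume that $Z$ and $E$ do not contain $S$.

(1) Let $l$ be sufficiently divisible. By \cite[Theorem A]{Kaw}, $H^0(l(K_W+S))$ maps onto $H^0(lK_S)$. So a general $\Delta\in|l(K_W+S)|$ satisfies $\Delta|_S\geq\Delta_0$, where $\Delta_0$ is a general member of the free system $|lK_0|$. Take a general $G'\in|lG|$. The divisor $\Delta+G'+lZ+l\mu E$ belongs to $|l(\mu+1)K_W|$, so it contains $l(\mu+1)E$. Thus
\[
0\leq\Delta+G'+lZ-lE\sim l(\mu+1)A.
\]
Since $\Delta_0+G'|_S$ shares no component with $E|_S$, the restriction of this divisor to $S$ contains $\Delta_0+G'|_S$.

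(2) We may assume that $Z+E$ has simple normal crossing support. Put $M_1=\lceil(n-1)A-kZ\rceil-kS$. It is the round-up of a $\bQ$-divisor that is $\bQ$-linearly equivalent to the nef and big divisor $(n-1-k\mu)A+kG$. By Kawamata--Viehweg vanishing, $H^0(K_W+M_1+S)$ maps onto $H^0(K_S+M_1|_S)$. The difference $nK_W-(k-1)S-(K_W+M_1+S)$ is effective and supported on $Z+E$. So we can take $D=M_1|_S$.
\end{proof}

\begin{lemma}\label{lemThree}
Let $n>2\mu+2$, and let $D$ be a divisor on $S$ with $|nK_W||_S\succcurlyeq|K_S+D|$ and $D\geq_\bQ(n-1-\mu)L$. If $h^0(K_S+D)\geq3$, then $|nK_W||_S$ gives a generically finite map.
\end{lemma}

\begin{proof}
Suppose not, and let $|M|$ be the moving part of $|nK_W|$. Then $\Phi_n(S)$ is a curve that is not a line. So $M|_S\equiv aC$ with $a\geq2$, where $C$ is a general fiber of the Stein factorization of $\Phi_n|_S$. Hence $\frac n2L-C$ is pseudo-effective. Since $n-1-\mu>\frac n2$, the divisor $D-C$ is big. By Lemma~\ref{lemCurve}, $\Phi_n$ is non-constant on $C$, a contradiction.
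\end{proof}

\begin{proposition}\label{propMu}
If $\mu A\geq_\bQ S$ and $n>3\mu+3$, then $\Phi_n$ is generically finite.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{propRestr} with $G=0$. For $k=1$ we get $D-K_0\geq_\bQ(n-2-2\mu)L$, and
\[
(n-2-2\mu)L\cdot K_0\geq\frac{n-2-2\mu}{\mu+1}K_0^2>1.
\]
By Theorem~\ref{thmSurf}(1) and Lemma~\ref{lemThree}, $|nK_W||_S$ gives a generically finite map. For $k=2$ we get $D-K_0\geq_\bQ(n-2-3\mu)L$, which is big. So $h^0(nK_W-S)>0$ by Theorem~\ref{thmSurf}. Now apply Proposition~\ref{propTankeev}.
\end{proof}

\begin{proposition}\label{propTwoM}
Assume $P_m\geq2$ and $n\geq 2m+3$. If $P_{n-m}>0$ and $P_{n-m-1}>0$, then $\Phi_n$ is generically finite.
\end{proposition}

\begin{proof}
Let $S$ come from a pencil in $|mK_X|$. Then $mA\geq_\bQ S$ and $h^0(mK_W-S)>0$. Put $D=\lceil(n-m-1)A\rceil|_S$. Since
\[
|nK_W|\succcurlyeq|K_W+\lceil(n-m-1)A\rceil+S|,
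\]
vanishing gives $|nK_W||_S\succcurlyeq|K_S+D|$. By Proposition~\ref{propRestr}(1), $D-K_0\geq_\bQ(n-2m-2)L$ is big. Pulling back a member of $|(n-m-1)K_X|$ shows that $h^0(D)>0$. By Theorem~\ref{thmSurf}(2) and Lemma~\ref{lemThree}, $|nK_W||_S$ gives a generically finite map. Finally $h^0(nK_W-S)>0$ because $P_{n-m}>0$, so Proposition~\ref{propTankeev} applies.
\end{proof}

\section{Proofs of Theorems \ref{thmPencil} and \ref{thmSeven}}\label{secTwoThms}

\begin{proof}[Proof of Theorem~\ref{thmPencil}]
If $p_g(X)>0$, then $\Phi_{2m+2}$ is generically finite by Theorem~\ref{thmZhang}(3), and so is every later $\Phi_n$. Assume $p_g(X)=0$, so that $m\geq2$. By Theorem~\ref{thmKnown}(1) we may assume $q(X)=0$, and then $\chi\geq1$.

If $n\geq3m+1$, then $n\geq2m+3$ and $n-m-1\geq2m$. So Theorem~\ref{thmZhang}(1) and Proposition~\ref{propTwoM} apply. For $m=2$ this leaves only $n=6$, which is covered by Theorem~\ref{thmZhang}(3).

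If $\chi=1$, then $P_j>0$ for all $j\geq m$ by Theorems~\ref{thmZhang}(2) and \ref{thmKnown}(3). Use Theorem~\ref{thmZhang}(3) for $n=2m+2$ and Proposition~\ref{propTwoM} for $n\geq 2m+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSeven}]
We may assume $q(X)=0$. Let $g:W\to\Sigma\subset\bP^{P_n-1}$ be the morphism onto its image given by the moving part $|M|$ of $|nK_W|$. Write $nA\sim_\bQ M+Z$, where $Z+nE$ is the fixed part and has simple normal crossing support. Suppose $\dim\Sigma\leq2$.

\Case{1} $\Sigma$ is a curve.

Then $M\sim aS$ with $a\geq6$, where $S$ is a general fiber of the Stein factorization. Proposition~\ref{propMu} with $\mu=n/6$ gives a contradiction.

\Case{2} $\Sigma$ is a surface covered by lines.

Since $\Sigma$ is neither a plane nor a quadric, exactly one line passes through its general point. The lines are parametrized by a rational curve, because $q(X)=0$. So we may assume that $g$ factors through a morphism
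\[
h:W\to\bP_{\bP^1}(\OO(a)\oplus\OO(b)),\qquad 0\leq a\leq b,\quad a+b\geq P_n-2\geq5,
\]
with $M\sim h^*H$ for the tautological divisor $H$. Let $F$ be a fiber of the ruling, and let $S$ be a general fiber of the Stein factorization of $W\to\bP^1$. Then $h^*F\geq_\bQ S$, and $g(S)$ is a line.

If $b\geq4$, then $nA\geq_\bQ4S$. As $n>\frac34n+3$, Proposition~\ref{propMu} gives a contradiction.

So $b=3$ and $a\geq2$. Then $|H-2F|$ is free, $|H-3F|$ is non-empty, and
\[
\tfrac5{12}H=F+\tfrac14(H-2F)+\tfrac16(H-3F).
\]
Apply Proposition~\ref{propRestr} with $\mu=\frac5{12}n$, $G=\frac14h^*(H-2F)$ and $k=1$. We get a divisor $D$ with $|nK_W||_S\succcurlyeq|K_S+D|$ and
\[
D-K_0\geq_\bQ\left(\tfrac n6-2\right)L+\tfrac12M|_S.
\]
The right side is nef and big, since $n\geq13$. Let $C$ be a general fiber of the Stein factorization of $g|_S$. Then $M|_S$ is numerically a positive integral multiple of $C$.

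If $K_0\cdot C\geq2$, then $h^0(K_S+D)\geq3$ by Theorem~\ref{thmSurf}(1). This is impossible, as $g(S)$ is a line.

If $K_0\cdot C=1$, then $(\sigma_*C)^2$ is non-negative, and it is odd by adjunction. The Hodge index theorem gives $\sigma_*C\equiv K_{S_0}$. So $K_0-C$ is pseudo-effective and $D-C$ is big. This contradicts Lemma~\ref{lemCurve}.

\Case{3} $\Sigma$ is a surface not covered by lines.

Choose a smooth dense open set $U\subset\Sigma$ that meets no line contained in $\Sigma$, over which $g$ is smooth and $\Supp(Z+E)$ is \'etale. Fix $y\in U$. We first construct a positive combination $\Delta$ of hyperplane sections, with total coefficient $c\leq\frac9{10}$, such that $y$ is an isolated non-klt point of $(U,\Delta)$.

As $P_n\geq7$, some hyperplane section $H_1$ has multiplicity at least 3 at $y$. Let $\Gamma$ be a component of $H_1$ through $y$ with the largest coefficient, say $a$. If $a=1$, take $\Delta=\frac23H_1$.

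Suppose $a\geq2$. Choose a line $\ell$ in the tangent cone of $\Gamma$ at $y$, and let $H_2$ be cut out by a general hyperplane containing $\ell$. Then $H_2$ is smooth at $y$ with tangent $\ell$. It shares no component with $H_1$, because $\ell\cap\Sigma$ is finite. Take local coordinates $s,t$ at $y$ with $H_2=\{t=0\}$. The monomial valuation $v$ with $v(s)=1$ and $v(t)=2$ has log discrepancy 3. It satisfies $v(\Gamma)\geq\operatorname{mult}_y\Gamma+1$, so $v(H_1)\geq\max\{3,a\}+a$. Put
\[
\Delta=\tfrac25H_1+\tfrac12H_2\quad(a=2),\qquad
\Delta=\tfrac9{10a}H_1+\tfrac35H_2\quad(a\geq3).
\]
Then $v(\Delta)\geq3$, and every curve through $y$ has coefficient less than 1 in $\Delta$. So $\Delta$ is as required.

Now write
\[
M_1=\lceil(n-1)A-cZ\rceil=(n-1)A-cZ+\Theta.
\]
The divisor $M_1-\Theta-g^*\Delta\equiv(n-1-cn)A$ is nef and big. By Nadel vanishing, $H^0(K_W+M_1)$ maps onto the space of sections over the subscheme defined by $\cJ(\Theta+g^*\Delta)$.

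Over $U$, the pair $(W,\Theta)$ is locally analytically the product of $U$ with a one-dimensional klt pair. So there $\cJ(\Theta+g^*\Delta)=\cJ(U,\Delta)\cdot\OO_W$ (\cite[Proposition 9.5.22]{Laz}). Let $Y$ be the finite subscheme supported at $y$ defined by $\cJ(U,\Delta)$. It follows that all sections of $K_W+M_1$ over $g^{-1}(Y)$ extend to $W$.

For every component $C$ of $g^{-1}(y)$ we have $K_W|_C=K_C$ and
\[
M_1\cdot C\geq(n-1-cn)A\cdot C>0.
\]
Hence $H^1(K_C+M_1|_C)=0$ and $h^0(K_C+M_1|_C)\geq 2$, as $C$ has genus at least 2. Filtering $\OO_Y$ by ideals with one-dimensional quotients, we see that all sections over $C$ extend to $g^{-1}(Y)$, and so to $W$. Finally, $(n-1)K_W-M_1$ is effective and does not contain $C$. So $\Phi_n$ is non-constant on $C$, a contradiction.
\end{proof}

\section{Threefolds with holomorphic 2-forms}\label{secForms}

Let $X^\circ$ be the smooth locus of $X$, whose complement is finite, and let $\omega$ be its canonical bundle. Take $\pi$ to be an isomorphism over $X^\circ$. The sheaves $\OO_X(jK_X)$ are Cohen--Macaulay (\cite[Corollary 5.25]{KM}), so removing finitely many points changes neither $H^0$ nor $H^1$. With Kawamata--Viehweg vanishing and $R\pi_*\omega_W=\omega_X$, this gives
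\begin{equation}\label{eqH1}
H^1(X^\circ,\omega^2)=0,\qquad H^1(W,\omega_W)\xrightarrow{\ \sim\ }H^1(X^\circ,\omega).
\end{equation}

Let $\alpha\in H^0(W,\Omega^2_W)$. For a local frame $\nu$ of $\omega$, define a vector field $\xi$ by $\alpha=\iota_\xi\nu$, so that $dh\wedge\alpha=\xi(h)\nu$. As in \cite{BDY1,Yu}, a prime divisor $T$ is \emph{visible} to $\alpha$ if $\alpha$ restricts to a nonzero form on $T$. Equivalently, $\xi$ is transverse to $T$ at a general point.

Let $U\subset H^0(W,\Omega_W^2)$ be a subspace. A \emph{$U$-connection} on a line bundle $\cN$ on $X^\circ$ is a family of $\bC$-linear maps $\nabla_\alpha:\cN\to\cN\otimes\omega$, linear in $\alpha\in U$, with
\[
\nabla_\alpha(hf)=h\nabla_\alpha f+f\otimes(dh\wedge\alpha).
\]
The trivial bundle has an obvious one. For that bundle, the next proposition is \cite[Proposition 3.5]{Yu}, and we use the same local formula.

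\begin{proposition}\label{propPolar}
Let $\cN$ have a $U$-connection, and let $0\neq z\in H^0(X^\circ,\omega^m\otimes\cN)$ with $m\geq1$.
\begin{enumerate}
\item For each $0\neq\alpha\in U$, some component $T$ of $\operatorname{div}z$ is visible to $\alpha$.
\item There is a homogeneous quadratic map $u:U\to H^0(X^\circ,\omega^{2m+2}\otimes\cN^2)$ with $\ord_Tu(\alpha)=2\ord_Tz-2$ for all $\alpha$ and $T$ as in \textup{(1)}.
\end{enumerate}
In particular, $h^0(X^\circ,\omega^{2m+2}\otimes\cN^2)\geq\dim U$.
\end{proposition}

\begin{proof}
(1) Let $e_i=g_{ij}e_j$ be local frames of $\cN$, and write $\nabla_\alpha e_i=e_i\otimes\theta_i$. Then $\theta_i-\theta_j=d\log g_{ij}\wedge\alpha$. So $c_1(\cN)\wedge\alpha=0$ in $H^1(X^\circ,\omega)$. Let $\widetilde Z$ be the closure of $\operatorname{div}z$ in $W$. By \eqref{eqH1}, $c_1(\widetilde Z-mK_W)\wedge\alpha=0$ in $H^{3,1}(W)$. Hence
\[
\int_{\widetilde Z}\alpha\wedge\bar\alpha=m\int_Wc_1(K_W)\wedge\alpha\wedge\bar\alpha.
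\]
The right side is positive, since $K_W$ is the sum of an ample and an effective $\bQ$-divisor. So some component of $\widetilde Z$ is visible.

(2) Write $z=f\nu^m$ with $f$ a local section of $\cN$, and abbreviate $\nabla_\alpha f/\nu$ to $\xi f$. Put
\[
u_\nu=\left((\xi f)^2-\frac{2m}{2m+1}f\,\xi^2f\right)\nu^{2m+2}.
\]
Replacing $\nu$ by $h\nu$ replaces $f$ by $h^{-m}f$ and $\xi$ by $h^{-1}\xi$. With $\gamma=\xi(h)/h$, the Leibniz rule gives
\[
u_{h\nu}-u_\nu=z^2\cdot\frac{m^2}{2m+1}\bigl(2\xi(\gamma)-\gamma^2\bigr)\nu^2.
\]
So the differences of the $u_\nu$ are $z^2$ times a cocycle with values in $\omega^2$, depending quadratically on $\alpha$. By \eqref{eqH1}, each coefficient of this quadratic expression is a coboundary. After adding regular multiples of $z^2$, the $u_\nu$ therefore glue to a section $u(\alpha)$ that is quadratic in $\alpha$.

At a general point of $T$, write $f=t^ke$, where $t$ is an equation of $T$ and $e$ is a frame of $\cN$. The leading term of $u(\alpha)$ is
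\[
\frac{k(k+2m)}{2m+1}\,t^{2k-2}\,\xi(t)^2\,e^2\nu^{2m+2},
\]
and $\xi(t)$ is a unit. This proves (2).

The coordinates of $u$ are thus quadratic forms on $U$ without a nontrivial common zero. There must be at least $\dim U$ of them.
\end{proof}

For $x=f\nu^a\in R_a$ and $y=h\nu^b\in R_b$, the expression
\[
\{x,y\}=\bigl(af\,\xi(h)-bh\,\xi(f)\bigr)\nu^{a+b+1}
\]
does not depend on $\nu$, and so defines an element of $R_{a+b+1}$. If $T$ is visible and $x,y\neq0$, its leading term shows that
\begin{equation}\label{eqBracket}
\frac{\ord_Tx}a\neq\frac{\ord_Ty}b\quad\Longrightarrow\quad\ord_T\{x,y\}=\ord_Tx+\ord_Ty-1.
\end{equation}
This is \cite[Lemma 5.1]{BDY1}.

\begin{corollary}\label{corNonvan}
Assume $h^0(\Omega_W^2)>0$.
\begin{enumerate}
\item If $P_3>0$, then $P_8\geq h^0(\Omega_W^2)$, $P_{12}\geq2$, and $P_j>0$ for all $j\geq14$.
\item If two of $P_4,P_5,P_6$ are positive, then $P_j>0$ for all $j\geq14$.
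\end{enumerate}
\end{corollary}

\begin{proof}
Fix $\alpha\neq0$. Given $0\neq x\in R_a$, Proposition~\ref{propPolar} gives a visible $T$ with $k=\ord_Tx>0$, and $u\in R_{2a+2}$ of order $2k-2$ along $T$. Since $\frac ka\neq\frac{2k-2}{2a+2}$, the section $\{x,u\}\in R_{3a+3}$ has order $3k-3$.

(1) Take $a=3$. The bound for $P_8$ is part of Proposition~\ref{propPolar}. The sections $x^4$ and $\{x,u\}$ have different orders along $T$, so $P_{12}\geq2$. Every $j\geq14$ lies in the semigroup generated by 3 and 8.

(2) The numbers 4 and 5 generate every $j\geq12$. If $P_5,P_6>0$, then $P_{14}>0$ by the case $a=6$, and $5,6,14$ generate every $j\geq14$.

If $P_4,P_6>0$, take $a=4$. Then $P_{15}>0$. For $0\neq y\in R_6$, \eqref{eqBracket} shows that at least one of $\{x,y\}\in R_{11}$ and $\{u,y\}\in R_{17}$ is nonzero. In both cases $P_{17}>0$, and $4,6,15,17$ generate every $j\geq14$.
\end{proof}

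\begin{proposition}\label{propChi3}
If $q(X)=0$, $h^0(\Omega_W^2)\geq2$ and $P_3=0$, then $\Phi_n$ is generically finite for every $n\geq22$.
\end{proposition}

\begin{proof}
We will find a Weil divisor $D$ on $X$ with $h^0(D)\geq2$ and $6K_X-D$ pseudo-effective. A pencil in $|D|$ then gives a fibration for which $\frac{25}4A-S$ is big, and Proposition~\ref{propMu} applies with $\mu=\frac{25}4$.

Let $U$ be spanned by linearly independent 2-forms $\alpha_1,\alpha_2$. Let $\mathcal G\subset\Omega_W^2$ be the saturation of the subsheaf they generate. Since $K_W$ is pseudo-effective, every torsion-free quotient of a tensor power of $\Omega_W^1$ has pseudo-effective determinant (\cite[Theorem 1.2]{CP}). Applied to $\Omega^2_W/\mathcal G$, this shows that $2K_W-c_1(\mathcal G)$ is pseudo-effective.

\Case{1} $\mathcal G$ has rank one (compare \cite{CJ}).

Then $\mathcal G$ is a line bundle with two independent sections, and we take $D=\pi_*c_1(\mathcal G)$.

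\Case{2} $\mathcal G$ has rank two.

On $X^\circ$ write $\alpha_i=\iota_{\xi_i}\nu$ and $\beta=\iota_{\xi_1}\iota_{\xi_2}\nu$. Then $z=\beta\otimes\nu$ is a nonzero global section of $\Omega^1\otimes\omega\cong\bigwedge^2\Omega^2$. Up to sign it is the exterior product of the two sections $\alpha_1,\alpha_2$. So its divisor of zeros $Z$ represents $\pi_*c_1(\mathcal G)$, and $2K_X-Z$ is pseudo-effective.

Let $\cN\subset\Omega^1_{X^\circ}$ be the saturated invertible subsheaf containing the local forms $\beta$. Then $z$ is a section of $\omega\otimes\cN$, and $\cN\cong\OO(Z-K_X)$. The expression $(\beta\wedge d\beta)\otimes\nu^2$ does not depend on $\nu$, so it lies in $R_3=0$. Thus $\eta\wedge d\eta=0$ for every local section $\eta$ of $\cN$.

For $\alpha=\iota_\xi\nu\in U$ we have $\eta(\xi)=0$, and so $\eta\wedge\iota_\xi d\eta=0$. As $\cN$ is saturated, the Bott connection
\[
\nabla_\alpha\eta=(\iota_\xi d\eta)\otimes\nu
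\]
is a $U$-connection on $\cN$. Proposition~\ref{propPolar} with $m=1$ gives $h^0(2K_X+2Z)\geq2$. We take $D=2K_X+2Z$.
\end{proof}

\section{Plurigenera of threefolds with Euler characteristic two}\label{secRR}

\begin{theorem}\label{thmRR}
Assume that $\chi=2$, $P_2=P_3=0$, $P_j\leq1$ for $j\leq8$, and $b/r\geq1/5$ for every pair in the basket of $X$. Then $P_n\geq7$ for all $n\geq26$.
\end{theorem}

We keep these assumptions throughout the section. The function $\varphi$ is even and subadditive, so $l_{n+2}\geq l_n+l_2$. By \eqref{eqRR} and Theorem~\ref{thmVol},
\[
P_{n+2}-P_n\geq n(n+1)K_X^3-2>-1\qquad(n\geq21).
\]
It therefore suffices to treat $n=26$ and $n=27$.

From now on $B$ denotes the term $B^{(26)}$ of the canonical sequence. By \eqref{eqDrop}, it has the same $P_n$ as $X$ for $n\leq27$, and
\[
V:=2520\,K^3(B)\geq2520\,K_X^3\geq6.
\]
Its pairs are among the 65 with $r\leq26$ and $\frac15\leq\frac br\leq\frac12$. Define functions of $(b,r)$ by
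\begin{equation}\label{eqFG}
\begin{aligned}
F&=l_{26}-l_2-l_4-l_5-l_6-l_{11},\\
G&=l_{27}-l_2-l_7-\tfrac12(3l_3+l_4+l_5+l_6+l_8+l_9).
\end{aligned}
\end{equation}
Their values are listed in Table~\ref{tabFG}. In the corresponding combinations of \eqref{eqRR} the terms in $\chi$ cancel, and we get
\begin{align}
P_{26}&=V+P_4+P_5+P_6+P_{11}+\textstyle\sum_BF,\label{eq26}\\
P_{27}&=\tfrac76V+P_7+\tfrac12(P_4+P_5+P_6+P_8+P_9)+\textstyle\sum_BG.\label{eq27}
\end{align}

We bound the two sums by counting packings. By \cite[Section 3]{CC1}, the multiplicities in $B^{(5)}$ are
\begin{equation}\label{eqB5}
\begin{aligned}
n_{1,2}&=6+2P_4-P_5+2P_6-P_7,& n_{2,5}&=4-P_4+P_5-2P_6+P_7,\\
n_{1,3}&=4-2P_4+2P_6-P_7,& n_{1,4}&=2+P_4-2P_5-P_6+P_7,\\
n_{1,5}&=P_4+P_5+P_6-P_7.
\end{aligned}
\end{equation}
Let $N_{c,s}$ be the number of prime packings in the canonical sequence that create $(c,s)$, and put
\[
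\epsilon_s=\sum_cN_{c,s},\qquad t=N_{4,9}+\epsilon_{11},\qquad t'=N_{2,7}+N_{2,9}+\epsilon_8.
\]
These numbers are additive over the pairs of $B$. Namely, if $(c,s)$ is the prime packing of $Q_1$ and $Q_2$, then a pair $uQ_1+vQ_2$ with $u,v\geq1$ contributes $\min\{u,v\}$ to $N_{c,s}$, and other pairs contribute nothing.

Evaluating \eqref{eqRR} on $B^{(5)}$ and subtracting the drops \eqref{eqDrop}, we find
\begin{align}
P_8&=2+P_6+P_7-\epsilon_7,\label{eqP8}\\
P_9&=2-P_4+P_5+2P_6+P_7-\epsilon_7-\epsilon_8,\notag\\
P_{11}&=4-2P_4+3P_6+3P_7-2\epsilon_7-\epsilon_8-\epsilon_9-\epsilon_{10},\label{eqP11}\\
P_{12}&=8-3P_4+4P_6+4P_7-3\epsilon_7-2\epsilon_8-\epsilon_9-\epsilon_{10}-t.\notag
\end{align}
In particular,
\begin{align}
\epsilon_8&=P_5+P_6+P_8-P_4-P_9,\label{eqE8}\\
\epsilon_8+t&=2-P_4+P_8+P_{11}-P_{12}.\label{eqT}
\end{align}

Here are the pairs on which $F$ or $G$ is negative, with their contributions to these counts.
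\begin{center}\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|ccccccc}
 &(4,11)&(5,11)&(7,16)&(10,23)&(7,25)&(9,25)&(11,25)\\\hline
$-F$&5/11&3/11&1/2&12/23&1/5&4/5&4/5\\
$\epsilon_7$&0&1&2&3&3&0&3\\
$\epsilon_8$&1&0&0&0&0&2&0\\
$t$&1&2&1&1&1&2&2
\end{tabular}

\bigskip
\begin{tabular}{c|ccccccccccc}
 &(3,11)&(3,13)&(4,13)&(5,13)&(4,17)&(5,18)&(8,19)&(7,23)&(7,25)&(7,26)&(11,26)\\\hline
$-G$&5/11&5/13&6/13&9/26&1/17&1/3&3/19&11/23&2/5&10/13&4/13\\
$\epsilon_7$&1&0&1&0&0&2&2&2&3&2&3\\
$t'$&1&1&1&1&1&2&0&2&3&2&0
\end{tabular}
\end{center}
The following inequalities thus hold for each single pair, and hence for $B$:
\begin{gather}
-\textstyle\sum F\leq\frac{12}{23}t,\qquad -\sum F\leq\frac3{11}\epsilon_7+\frac5{11}\epsilon_8,\label{eqFbound}\\
-\textstyle\sum G\leq\frac19\epsilon_7+\frac5{13}t'.\label{eqGbound}
\end{gather}

\begin{proposition}\label{prop27}
$P_{27}\geq7$.
\end{proposition}

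\begin{proof}
Each packing that creates $(2,7)$ or $(2,9)$ uses up a copy of $(1,4)$. So by \eqref{eqB5} and \eqref{eqE8},
\[
t'\leq n_{1,4}+\epsilon_8=2-P_5+P_7+P_8-P_9.
\]
Substitute this, \eqref{eqP8} and \eqref{eqGbound} into \eqref{eq27}. Each of $P_4,\dots,P_9$ then has a positive coefficient. Hence
\[
P_{27}\geq7-\tfrac29-\tfrac{10}{13}=6+\tfrac1{117}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop26}
$P_{26}\geq7$.
\end{proposition}

\begin{proof}
Put $d=-\sum_BF$. By \eqref{eq26}, we are done whenever $d<P_4+P_5+P_6+P_{11}$.

\Case{1} $P_4+P_5+P_6\geq1$.

Since $P_8\leq1\leq P_{12}$, \eqref{eqT} gives $\epsilon_8+t\leq2+P_{11}$. If $P_{11}\geq1$, then $d\leq\frac{12}{23}(2+P_{11})<1+P_{11}$. If $t\leq1$, then $d<1$. Otherwise $P_{11}=0$ and $t=2$, and \eqref{eqT} forces $\epsilon_8=0$ and $P_8=1$. Then $\epsilon_7\leq3$ by \eqref{eqP8}, and $d\leq\frac9{11}$.

\Case{2} $P_4=P_5=P_6=0$.

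By \eqref{eqB5}, $P_7=0$ and
\[
B^{(5)}=\{6\times(1,2),\ 4\times(2,5),\ 4\times(1,3),\ 2\times(1,4)\},\qquad 2520\,K^3(B^{(5)})=84.
\]
We have $\epsilon_7=2-P_8$ and $\epsilon_8\leq P_8$, so $d\leq\frac8{11}$. We may therefore assume $P_{11}=0$. As $N_{2,9}=0$, \eqref{eqP11} becomes
\begin{equation}\label{eqLast}
\epsilon_8+N_{4,9}+N_{3,10}=2P_8.
\end{equation}
Note also that $N_{4,9}\leq N_{3,7}$ and $N_{3,10}\leq N_{2,7}$.

\Case{2-1} $P_8=1$.

Then $\epsilon_7=\epsilon_8=1$, and either $N_{3,7}=N_{4,9}=1$ or $N_{2,7}=N_{3,10}=1$. In the first event,
\[
B^{(10)}=\{4\times(1,2),\ (4,9),\ 2\times(2,5),\ (3,8),\ 3\times(1,3),\ 2\times(1,4)\}
\]
has $2520K^3=7$. Any prime packing of this basket lowers that number by at least $\frac{2520}{5\cdot8\cdot13}>1$. So $B=B^{(10)}$, $d=0$ and $P_{26}=7$.

In the second event, $B$ has exactly one pair with $\frac14<\frac br<\frac13$, and it equals $(j+1,3j+4)$ for some $2\leq j\leq7$. On this pair $F\geq1$. By \eqref{eqFbound}, the other pairs contribute at least $-\frac5{11}$ in total. So $d<0$.

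\Case{2-2} $P_8=0$.

Then $\epsilon_7=2$, and $\epsilon_8=N_{4,9}=0$ by \eqref{eqLast}. This excludes every pair with $F<0$. Suppose $P_{26}\leq6$. Then $V=6$, and $F$ vanishes on every pair of $B$. By Table~\ref{tabFG}, the only possible pairs with $r>5$ are
\[
(2,7),\quad(3,7),\quad(5,12),\quad(5,18).
\]
They contribute $1,1,1,2$ to $\epsilon_7$, and forming them from $B^{(5)}$ lowers $2520K^3$ by $30,36,42,70$. The total drop is 78, so
\[
B=\{4\times(1,2),\ (3,7),\ (5,12),\ (2,5),\ 4\times(1,3),\ 2\times(1,4)\}.
\]
For this basket \eqref{eqRR} gives $P_{13}=-1$, a contradiction.
\end{proof}

Propositions~\ref{prop27} and \ref{prop26} complete the proof of Theorem~\ref{thmRR}.

\section{Proof of Theorem \ref{thm26}}\label{secMain}

\begin{proof}[Proof of Theorem~\ref{thm26}]
By Theorem~\ref{thmKnown}(1), (2) and Theorem~\ref{thmPencil} with $m=1$, we may assume $q(X)=p_g(X)=0$. Then $\chi=1+h^0(\Omega_W^2)$.

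\Case{1} $\chi=1$.

Here $P_{10}\geq2$, so Theorem~\ref{thmPencil} covers every $n\geq22$.

\Case{2} $\chi\geq3$.

If $P_3=0$, Proposition~\ref{propChi3} covers every $n\geq22$. If $P_3>0$, then $P_8\geq2$ and $P_j>0$ for $j\geq14$ by Corollary~\ref{corNonvan}(1). Proposition~\ref{propTwoM} with $m=8$ then covers every $n\geq23$.

\Case{3} $\chi=2$ and $n\geq26$.

By Theorem~\ref{thmPencil} we may assume $P_j\leq1$ for $j\leq8$. Then $P_2=0$. Indeed, $P_2=1$ would give $P_5=1$ and $P_7=0$ by \eqref{eqTail}, whereas $R_2R_5\subset R_7$.

\Case{3-1} $P_3>0$, or the basket has a pair with $b/r<1/5$.

We claim that $P_m\geq2$ for some $m\leq12$, and that $P_j>0$ for all $j\geq14$. If $P_3>0$, this is Corollary~\ref{corNonvan}(1). If some pair has $b/r<1/5$, then Theorem~\ref{thmKnown}(5) provides $m$. Moreover $P_4+P_5+P_6\geq2$ by \eqref{eqTail}, so Corollary~\ref{corNonvan}(2) applies.

Now use Theorem~\ref{thmZhang}(3) if $(m,n)=(12,26)$. In all other cases $n\geq2m+3$ and $n-m-1\geq14$, so Proposition~\ref{propTwoM} applies.

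\Case{3-2} $P_3=0$, and every pair has $b/r\geq1/5$.

Theorem~\ref{thmRR} gives $P_n\geq7$, and Theorem~\ref{thmSeven} finishes the proof.
\end{proof}

In view of Example~\ref{exVega}, the natural remaining problem is the following.

\begin{question}
Is $\Phi_n$ generically finite for every minimal 3-fold of general type and every $n\geq22$?
\end{question}

Our proof leaves open $22\leq n\leq25$ when $\chi=2$, and $n=22$ when $\chi\geq3$ and $P_3>0$. Theorems~\ref{thmSeven} and \ref{thmVol} alone cannot settle $n=25$. The basket of type 28 in \cite[Table 10.1]{Zhang} has $K^3=\frac{23}{9240}>\frac1{420}$ and $P_{25}=6$, and we do not know whether it occurs.

\section{Appendix}

Each entry of Table~\ref{tabFG} is a finite sum given by \eqref{eqFG}. For $r\geq11$ there is a quicker recursion. If $Q$ is the prime packing of $Q_1=(b_1,r_1)$ and $Q_2=(b_2,r_2)$, and $r=r_1+r_2$, then \eqref{eqDrop} gives
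\begin{align*}
F(Q)&=F(Q_1)+F(Q_2)+\frac{2520}{r_1r_2r}-w_{26}(r_1,r_2),\\
G(Q)&=G(Q_1)+G(Q_2)+\frac{2940}{r_1r_2r}-w_{27}(r_1,r_2).
\end{align*}

\begin{table}[ht]
\caption{The functions $F$ and $G$ for $r\leq26$ and $\frac15\leq\frac br\leq\frac12$}\label{tabFG}
\footnotesize
\[
\begin{array}{crr@{\qquad}crr@{\qquad}crr}
\toprule
(b,r)&F&G&(b,r)&F&G&(b,r)&F&G\\
\midrule
(1,2)&0&0&(7,15)&1&2&(7,22)&14/11&9/11\\
(1,3)&0&0&(5,16)&3/2&1/4&(9,22)&9/11&16/11\\
(1,4)&0&0&(7,16)&-1/2&1/4&(5,23)&43/23&31/23\\
(1,5)&0&0&(4,17)&21/17&-1/17&(6,23)&38/23&29/23\\
(2,5)&0&0&(5,17)&19/17&8/17&(7,23)&53/23&-11/23\\
(2,7)&0&0&(6,17)&9/17&21/34&(8,23)&42/23&29/46\\
(3,7)&0&0&(7,17)&8/17&15/17&(9,23)&28/23&27/46\\
(3,8)&0&0&(8,17)&16/17&47/17&(10,23)&-12/23&9/23\\
(2,9)&1&1/3&(5,18)&0&-1/3&(11,23)&37/23&116/23\\
(4,9)&0&1/3&(7,18)&1&1/6&(5,24)&1&3/2\\
(3,10)&1&0&(4,19)&17/19&23/19&(7,24)&1&1/2\\
(3,11)&2/11&-5/11&(5,19)&23/19&11/19&(11,24)&0&1/2\\
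(4,11)&-5/11&3/22&(6,19)&24/19&9/19&(6,25)&6/5&2/5\\
(5,11)&-3/11&2/11&(7,19)&1/19&17/19&(7,25)&-1/5&-2/5\\
(5,12)&0&0&(8,19)&11/19&-3/19&(8,25)&9/5&8/5\\
(3,13)&18/13&-5/13&(9,19)&16/19&63/19&(9,25)&-4/5&2/5\\
(4,13)&19/13&-6/13&(7,20)&1&1/2&(11,25)&-4/5&2/5\\
(5,13)&11/13&-9/26&(9,20)&0&1&(12,25)&14/5&33/5\\
(6,13)&7/13&6/13&(5,21)&1&0&(7,26)&23/13&-10/13\\
(3,14)&1&1&(8,21)&1&0&(9,26)&42/13&33/26\\
(5,14)&0&1/2&(10,21)&1&4&(11,26)&17/13&-4/13\\
(4,15)&1&0&(5,22)&26/11&1/11&&&\\
\bottomrule
\end{array}
\]
\end{table}

\end{document}
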